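\documentclass[preprint,11pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\JJ}{\mathcal J}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{frontmatter}

\title{Acyclicity and integrally closed local overrings in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be any local domain with residue field of characteristic $p>0$. We prove that the closed, connected, acyclic sets of valuation rings dominating $D$ correspond bijectively to the integrally closed local overrings that dominate $D$ and are residually algebraic over it. This follows from a converse to the theorems of Bhatt and Bhatt--Lurie on killing cohomology by finite covers. Another consequence is that a normal variety over an uncountable algebraically closed field of characteristic $p$ is proper over an affine variety if and only if the structure sheaf of its absolute integral closure has no higher cohomology.
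\end{abstract}

\begin{keyword}
Valuation ring \sep Zariski--Riemann space \sep local ring \sep absolute integral closure \sep Artin--Schreier extension

\MSC 13A18 \sep 13A35 \sep 13B22 \sep 14F17
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $D$ be a local subring of a field $F$, and let $\Val(D)$ be the space of valuation rings of $F$ that dominate $D$, with the Zariski topology. Write $A(Z)$ for the intersection of a nonempty set $Z$ of valuation rings. Heinzer, Loper, Olberding and Toeniskoetter showed in \cite{HLOT1} that the rings $A(Z)$, with $Z$ closed and connected in $\Val(D)$, are exactly the local rings that dominate $D$, are residually algebraic over $D$ and are integrally closed in $F$. They then found a case in which the ring also determines the set.

\begin{theorem}[{\cite[Theorem 1.2]{HLOT2}}]\label{old}
Suppose $D$ is a two-dimensional regular local ring with quotient field $F$. Then $Z\mapsto A(Z)$ is a bijection from the closed connected subsets of $\Val(D)$ onto the integrally closed local overrings that dominate $D$ and are residually algebraic over $D$. Its inverse is $A\mapsto\Val(A)$.
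\end{theorem}

They ask in \cite[Section 5]{HLOT2} whether this Nullstellensatz extends to higher dimensions. In its literal form it fails in dimension three (Example~\ref{line}). We show that in positive residue characteristic exactly one condition is missing, and that this condition is cohomological.

For a valuation ring $V$ of $F$, let $V^\dagger$ be the ring obtained by extending the constants and then taking the absolute integral closure. For example, in characteristic $p$ one may take
$$V^\dagger=\bigl(V\otimes_{\mathbb F_p}\mathbb F_p(\lambda_1,\lambda_2,\dots)\bigr)^+,$$
where $R^+$ is the integral closure of a domain $R$ in an algebraic closure of its quotient field. The general definition is in (2.2). The rings $V^\dagger$ are the stalks of a sheaf $\OO^\dagger$. Let $Z^\uparrow$ be the set of overrings of members of $Z$. A quasicompact set $Z$ is \emph{acyclic} if multiplication by $p$ is bijective on $H^i(Z^\uparrow,\OO^\dagger)$ for every $i\geq1$. When $F$ has characteristic $p$, this says that these groups are zero.

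\begin{theorem}\label{nss}
Let $D$ be a local subring of a field $F$, with residue field of characteristic $p>0$. Then
\begin{center}
$Z\mapsto A(Z)$ \quad and \quad $A\mapsto\Val(A)$
\end{center}
are mutually inverse bijections between the closed, connected, acyclic subsets of $\Val(D)$ and the local subrings of $F$ that dominate $D$, are residually algebraic over $D$ and are integrally closed in $F$.
\end{theorem}

The ring $D$ may have any dimension, may have mixed characteristic, and need not be Noetherian. If $D$ is excellent and regular of dimension $d$, with quotient field $F$, then only $H^1,\dots,H^{d-2}$ can obstruct acyclicity (Theorem~\ref{degrees}). This explains why no such condition is visible in Theorem~\ref{old}.

Theorem~\ref{nss} is the local case of a criterion for a set of valuation rings to consist of all the valuation rings that contain its intersection.

\begin{theorem}\label{criterion}
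Let $Z=Z^\uparrow$ be a nonempty quasicompact set of valuation rings of a field $F$, all of which are $\mathbb Z_{(p)}$-algebras. The following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $Z$ is acyclic.
\item[\textup{(2)}] Every valuation ring of $F$ that contains $A(Z)$ and has residue characteristic $p$ belongs to $Z$.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(1) comes from known vanishing theorems. Building on Hochster and Huneke \cite{HH}, Bhatt \cite{B12} proved that finite covers kill the higher cohomology of the structure sheaf of an $\mathbb F_p$-scheme that is proper over a Noetherian ring. The analogue modulo $p$ in mixed characteristic is due to Bhatt and Lurie; see \cite{B20}. Bhatt also observed that such vanishing fails for the punctured affine plane. What is new here is (1)$\Rightarrow$(2), which shows that the vanishing forces properness. For varieties it takes the following form, where $U^+$ is the normalization of $U$ in an algebraic closure of its function field.

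\begin{theorem}\label{varieties}
Let $k$ be an algebraically closed field of infinite transcendence degree over $\mathbb F_p$. A normal variety $U$ over $k$ is proper over an affine variety if and only if $H^i(U^+,\OO_{U^+})=0$ for all $i\geq1$.
\end{theorem}

In particular, this vanishing implies that $\Gamma(U,\OO_U)$ is finitely generated. Cohomological tests for being affine, or proper over an affine scheme, go back to Serre \cite{Serre}, Goodman and Hartshorne \cite{GH}, and Goodman and Landman \cite{GL}. Those tests range over coherent sheaves or sheaves of ideals, whereas here there is only a structure sheaf. The subspaces of a Zariski--Riemann space that are themselves affine schemes were studied by Olberding \cite{Olb}.

The main step is in Section~3. By means of an Artin--Schreier extension and one element of its inertia group, we show that the cohomology of the part of $Z$ where a given element $t$ is integral is a direct summand of cohomology computed on all of $Z$. Repeating this isolates a single valuation ring. Theorems~\ref{criterion} and~\ref{varieties} are deduced in Section~4, and Theorem~\ref{nss} in Section~5. In residue characteristic zero the vanishing theorems are false, and we obtain only a relative statement, Theorem~\ref{detect}.

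\section{Preliminaries}

\emph{Throughout, $F$ is a field and $C$ is a subring of $F$ that is either a field or $\mathbb Z_{(p)}$. We put $\pi=0$ in the first case and $\pi=p$ in the second. All subrings of $F$ are assumed to contain $C$.} In Theorems~\ref{nss} and~\ref{criterion} one takes $C=\mathbb F_p$ or $C=\mathbb Z_{(p)}$. Connected sets are understood to be nonempty, and $\M_V$ is the maximal ideal of a valuation ring $V$.

\medskip

\noindent\textbf{(2.1)} For a subring $R$ of $F$, let $\Zar(R)$ be the set of valuation rings of $F$ containing $R$, including $F$ itself. The sets $\Zar(C[x_1,\dots,x_n])$ form a basis for the Zariski topology on $\Zar(C)$, which is a spectral space. A nonempty subset $Z$ is \emph{inverse closed} if it is quasicompact and $Z=Z^\uparrow$. Equivalently, $Z$ is an intersection of quasicompact open sets. Such a set is a spectral space and contains $F$.

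\medskip

\noindent\textbf{(2.2)} Fix an infinite set $\Lambda$ of indeterminates and an algebraic closure $\Omega$ of $F(\Lambda)$. Put $S=C[\Lambda]\setminus\pi C[\Lambda]$ and $C(\Lambda)=S^{-1}C[\Lambda]$. For a subring $R$ of $F$, define
$$R^\dagger=\text{the integral closure of } S^{-1}R[\Lambda]=R\otimes_CC(\Lambda) \text{ in }\Omega.$$
This operation commutes with localization and with directed unions.

Suppose $M_V$, for $V\in\Zar(C)$, are additive subgroups of some field, and that $\{V:f\in M_V\}$ is open for each $f$. Since any two nonempty open sets meet, $U\mapsto\bigcap_{V\in U}M_V$ is a sheaf with stalks $M_V$. We define sheaves by giving their stalks in this way. The openness condition will always hold because the relation $f\in M_V$ involves only finitely many elements of $V$. In particular, $\OO^\dagger$ is the sheaf with stalks $V^\dagger$.

If $Z$ is inverse closed, then
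\begin{equation}\label{H0}
H^0(Z,\OO^\dagger)=A(Z)^\dagger.
\end{equation}
Indeed, let $f\in\bigcap_{V\in Z}V^\dagger$, and let $g$ be a coefficient of the minimal polynomial of $f$ over $F(\Lambda)$. Then $g$ lies in each of the integrally closed rings $S^{-1}V[\Lambda]$. The open sets $\{V:sg\in V[\Lambda]\}$, for $s\in S$, form a directed cover of $Z$, so one of them contains $Z$. Hence $g\in S^{-1}A(Z)[\Lambda]$.

\medskip

\noindent\textbf{(2.3)} For inverse closed sets $Z\subseteq Y$ and a sheaf or bounded complex $\FF$, we write $H^i(Y,Z;\FF)$ for relative cohomology. It is the cohomology of the shifted cone of $R\Gamma(Y,\FF)\to R\Gamma(Z,\FF)$, so there is an exact sequence
$$\cdots\to H^i(Y,Z;\FF)\to H^i(Y,\FF)\to H^i(Z,\FF)\to H^{i+1}(Y,Z;\FF)\to\cdots.$$
Cohomology on spectral spaces commutes with direct limits of sheaves, and it turns inverse limits of spaces into direct limits \cite[Tags 01FF and 0A37]{Stacks}. We refer to these facts as \emph{continuity}. They apply to localizations of sheaves of modules and to directed intersections of inverse closed sets. For a valuation ring $V$, the only open subset of $\Zar(V)$ containing $V$ is $\Zar(V)$. Thus the cohomology of a sheaf on $\Zar(V)$ is its stalk at $V$, in degree $0$.

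Call a $C$-module \emph{negligible} if $\pi$ acts bijectively on it. If $C$ is a field, this means that the module is zero. Negligible modules are closed under kernels, cokernels, extensions and direct limits. The \emph{pair} $(Y,Z)$ is negligible if $H^i(Y,Z;\OO^\dagger)$ is negligible for all $i$. When $C$ has residue characteristic $p$, a set $Z$ is acyclic precisely when $H^i(Z^\uparrow,\OO^\dagger)$ is negligible for all $i\ge1$.

\medskip

\noindent\textbf{(2.4)} Let $A$ be a subring of $F$. A finitely generated $C$-subalgebra $A_0$ of $A$ and nonzero elements $a_1,\dots,a_n$ of $F$ define a \emph{projective model} $X$ over $A_0$, with affine charts $\Spec A_0[a_1/a_j,\dots,a_n/a_j]$. The space $\Zar(A)$ is the inverse limit of these models, and each valuation ring is the union of the local rings at its centers; cf.\ \cite[Chapter VI, \S17]{ZS}. If $A$ is Noetherian, one may use the models over $A_0=A$ instead, and then the map $\Zar(A)\to X$ is closed.

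Let $\OO_X^\dagger$ be the quasicoherent sheaf on $X$ whose sections on an affine open set $\Spec R$ are $R^\dagger$. For an inverse closed set $Z\subseteq\Zar(A)$, continuity gives
\begin{equation}\label{limit}
H^i(Z,\OO^\dagger)=\varinjlim H^i(U,\OO_X^\dagger),
\end{equation}
where $X$ runs over the models and $U$ over the open subsets of $X$ that contain the image of $Z$.

\medskip

\noindent\textbf{(2.5)} We use two vanishing theorems. Let $X$ be a scheme that is proper over a Noetherian ring $R$.
\begin{enumerate}
\item[(a)] If $R$ is an $\mathbb F_p$-algebra, there is a finite surjective morphism $X'\to X$ such that $H^i(X,\OO_X)\to H^i(X',\OO_{X'})$ is zero for $i\geq1$ \cite[Theorem 1.5]{B12}.
\item[(b)] If $R$ and $X$ have no $p$-torsion, there is a finite surjective morphism $X'\to X$ such that $H^i(X,\OO_X/p)\to H^i(X',\OO_{X'}/p)$ is zero for $i\geq1$ and has image in $H^0(X',\OO_{X'})/p$ for $i=0$ (Bhatt--Lurie; see \cite[Theorem 1.11]{B20}).
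\end{enumerate}

\noindent\textbf{(2.6)} We also use the connectedness theorem \cite[Theorem 1.1]{HLOT1}. If $Z$ is closed and connected in $\Val(D)$, then $A(Z)$ is local, dominates $D$, is residually algebraic over $D$ and is integrally closed in $F$. Conversely, if a ring $A$ has these four properties, then $\Val(A)$ is closed and connected in $\Val(D)$, and its intersection is $A$.

\section{Detecting valuation rings by cohomology}

In this section $C$ may have any residue characteristic, and (2.5) is not used. The goal is the following theorem. When $C$ is a field, it says that an inclusion of inverse closed sets is an equality as soon as it induces isomorphisms on the cohomology of $\OO^\dagger$.

\begin{theorem}\label{detect}
Let $Z\subseteq Y$ be inverse closed subsets of $\Zar(C)$. If the pair $(Y,Z)$ is negligible, then every member of $Y$ that dominates $C$ belongs to $Z$.
\end{theorem}

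The proof needs two lemmas and some notation. We abbreviate $H^i(Y,Z;\FF)$ to $H^i(\FF)$. If $C=\mathbb Z_{(p)}$, let $\zeta\in\Omega$ be a primitive $p$th root of unity. If $C$ is a field, let $\zeta=1$. Put $\varpi=\zeta-1$ and $\overline\FF=\FF/\varpi\FF$. In the first case $\varpi^{p-1}$ and $p$ are associates in $\mathbb Z[\zeta]$. So in either case, for a sheaf $\FF$ of torsion-free $C[\zeta]$-modules, all the $H^i(\FF)$ are negligible if and only if all the $H^i(\overline\FF)$ are zero. Short exact sequences of such sheaves remain exact modulo $\varpi$.

Fix $0\neq t\in F$. Let $\OO_t^\dagger$ be the sheaf with stalks $V[t]^\dagger$. Since $V[t]$ is a localization of $V$, we have $V[t]^\dagger=V^\dagger[t]$. Let $\lambda$ be a further indeterminate, and let $\Omega'$ be an algebraic closure of $\Omega(\lambda)$. Define sheaves $\JJ\subseteq\BB\subseteq\PP$ by their stalks:
\begin{align*}
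B_V&=V^\dagger[\lambda],\\
J_V&=\text{the kernel of the evaluation } e\colon B_V\to V^\dagger[t],\ \lambda\mapsto t,\\
P_V&=\text{the integral closure of } B_V \text{ in }\Omega'.
\end{align*}
There is an exact sequence of $\BB$-modules
\begin{equation}\label{graph}
0\to\JJ\to\BB\xrightarrow{\ e\ }\OO_t^\dagger\to0,
\end{equation}
in which $\lambda$ acts on $\OO_t^\dagger$ as $t$. Put $c_V=1$ if $t\in V$ and $c_V=1/t$ otherwise. Then $c_V\in V$, and $J_V$ is generated by $b_V=c_V(\lambda-t)$. Finally, put $T=C[\Lambda,\lambda]\setminus\pi C[\Lambda,\lambda]$.

\begin{lemma}\label{summand}
If $(Y,Z)$ is negligible, then $T^{-1}H^i(\overline{\OO_t^\dagger})=0$ for all $i$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is infinite, there is a bijection $\Lambda\cup\{\lambda\}\to\Lambda$. It extends to an $F$-isomorphism $\Omega'\to\Omega$, which carries $T^{-1}P_V$ onto $V^\dagger$ for every $V$. Thus $T^{-1}\PP\cong\OO^\dagger$ as sheaves of $C$-modules. By the hypothesis and continuity,
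\begin{equation}\label{Pzero}
T^{-1}H^i(\overline\PP)=0\quad\text{for all } i.
\end{equation}

\noindent\textsc{Case 1:} \emph{$C$ has residue characteristic $p>0$.} Define
$$\Phi(u)=u^p-u\quad\text{if } C \text{ is a field},\qquad \Phi(u)=\frac{(1+\varpi u)^p-1}{\varpi^p}\quad\text{if } C=\mathbb Z_{(p)}.$$
The second polynomial is the standard deformation of the first; see \cite{SOS}. In both cases $\Phi$ is monic of degree $p$, has coefficients in $C[\zeta]$, and satisfies $\Phi(\zeta u+1)=\Phi(u)$. Choose $y\in\Omega'$ with
$$\Phi(y)=\frac1{\lambda-t}.$$
Multiplying this equation by $b_V^p$ gives a monic equation for $b_Vy$ over $B_V$, because $b_V^p/(\lambda-t)=c_Vb_V^{p-1}\in B_V$. Therefore $y\JJ\subseteq\PP$.

Extend the $(\lambda-t)$-adic valuation of $\Omega(\lambda)$ to a valuation $w$ of $\Omega'$, with valuation ring $W$ and $w(\lambda-t)=1$. Then $w(y)=-1/p$. So $L=\Omega(\lambda,y)$ has degree $p$ over $\Omega(\lambda)$, and the $(\lambda-t)$-adic valuation has only one extension to $L$. The element $\zeta y+1$ is a root of the minimal polynomial of $y$, so there is an automorphism $\sigma$ of $\Omega'$ over $\Omega(\lambda)$ with
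$$\sigma(y)=\zeta y+1.$$
The rings $W$ and $\sigma W$ have the same contraction to $L$, and hence are conjugate over $L$. After composing $\sigma$ with an automorphism of $\Omega'$ over $L$, we may assume that $\sigma W=W$.

The residue field of $W$ is $\Omega$, since $\Omega$ is algebraically closed. The residue map $W\to\Omega$ extends the evaluation $e$, and we denote it by $e$ as well. Then $e\sigma=e$. Moreover $P_V\subseteq W$, and $e(P_V)$ is integral over $e(B_V)=V[t]^\dagger$, which is integrally closed in $\Omega$. So $e$ defines a map $\PP\to\OO_t^\dagger$.

The map $\delta=\sigma-\zeta$ is a $\BB$-linear endomorphism of $\PP$. It satisfies
$$\delta(by)=b\quad(b\in J_V),\qquad e\delta=-\varpi e.$$
These identities give a commutative diagram of $\BB$-modules, in which the unlabeled maps between nonzero sheaves are induced by inclusions:
$$
\begin{tikzcd}
\overline\JJ\arrow[r]\arrow[d,"y"'] & \overline\BB\arrow[d]\\
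\overline\PP\arrow[r,"\delta"]\arrow[d] & \overline\PP\arrow[d,"e"]\\
0\arrow[r] & \overline{\OO_t^\dagger}.
\end{tikzcd}
$$
View the rows as complexes in degrees $-1$ and $0$, and let $\mathcal K$ be the middle row. By \eqref{graph}, the composite from the top row to the bottom row is a quasi-isomorphism. Hence $H^i(\overline{\OO_t^\dagger})$ is a direct summand of $H^i(\mathcal K)$ as a $C[\Lambda,\lambda]$-module. The exact sequence $H^i(\overline\PP)\to H^i(\mathcal K)\to H^{i+1}(\overline\PP)$ and \eqref{Pzero} give $T^{-1}H^i(\mathcal K)=0$. This settles Case 1.

\smallskip

\noindent\textsc{Case 2:} \emph{$C$ is a field of characteristic $0$.} Here $\varpi=0$. By \eqref{graph} and \eqref{Pzero}, it is enough to show that $\BB$ and $\JJ$ are isomorphic to direct summands of the $\BB$-module $\PP$. Let $\tau\colon\Omega'\to\Omega(\lambda)$ be the normalized trace. Since $B_V$ is integrally closed, $\tau$ retracts $\PP$ onto $\BB$.

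For $\JJ$, choose $z\in\Omega'$ with $z^2=\lambda-t^2$, and consider
$$b\mapsto\frac{bz}{\lambda-t},\qquad f\mapsto(\lambda-t)\,\tau(f/z).$$
The second map is a left inverse of the first. The element $q=(c_Vz)^2$ is a linear polynomial in $B_V$ with a unit coefficient, so the first map sends $J_V$ into $P_V$. Let $f\in P_V$ and put $g=\tau(f/(c_Vz))$. The normalized trace of $f$ to $\Omega(\lambda,z)$ is $\tau(f)+gc_Vz$. Thus $gc_Vz$ is integral over $B_V$, and $g^2q\in B_V$. As $q$ is linear, $g\in\Omega[\lambda]$. Gauss's lemma, applied to each valuation ring of $\Omega$ containing $V^\dagger$, now gives $g\in B_V$. So the second map sends $f$ to $b_Vg\in J_V$, as required.
\end{proof}

The next lemma removes the localization at $T$. For an inverse closed set $Y$, write $Y_t=\{V\in Y:t\in V\}$.

\begin{lemma}\label{restrict}
If $(Y,Z)$ is negligible, then so is $(Y_t,Z_t)$.
\end{lemma}

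\begin{proof}
Let $j\colon Y_t\to Y$ be the inclusion. By continuity, the stalk of $R^qj_*\OO^\dagger$ at $V$ is $H^q(\Zar(V[t]),\OO^\dagger)$. By (2.3), this is $V[t]^\dagger$ for $q=0$ and is zero otherwise. The same holds for $Z$. Hence $H^i(Y_t,Z_t;\OO^\dagger)=H^i(\OO_t^\dagger)$, and we must show that $M=H^i(\overline{\OO_t^\dagger})$ is zero for each $i$.

Let $\mathcal E$ be the sheaf with stalks $V[t,t^{-1}]^\dagger$. Since each $V$ contains $t$ or $t^{-1}$, the sequence
$$0\to\OO^\dagger\to\OO_t^\dagger\oplus\OO_{1/t}^\dagger\to\mathcal E\to0$$
is exact. Put $N=H^i(\overline{\OO_{1/t}^\dagger})$ and $E=H^i(\overline{\mathcal E})$. The hypothesis gives $E=M\oplus N$. These are vector spaces over the field $K=C(\Lambda)/\pi C(\Lambda)$. Multiplication by $t$ is bijective on $E$, the subspace $M$ is stable under $t$, and $N$ is stable under $t^{-1}$. By continuity, $E$ is the localization of $N$ at the powers of $t^{-1}$.

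Let $m\in M$. By Lemma~\ref{summand}, $m$ is killed by a nonzero polynomial in $t$ over $K$. Dividing by its leading term gives $m=g(t^{-1})t^{-1}m$ for some polynomial $g$ over $K$. Hence
$$m=g(t^{-1})^n\,t^{-n}m\quad\text{for all } n\geq1.$$
For large $n$ we have $t^{-n}m\in N$. Therefore $m\in M\cap N=0$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{detect}.}
Let $V\in Y$ dominate $C$. By Lemma~\ref{restrict}, the pair remains negligible when both sets are intersected with $\Zar(C[t_1,\dots,t_n])$, for any $t_1,\dots,t_n\in V$. By continuity, the pair $(\Zar(V),Z\cap\Zar(V))$ is negligible. The set $Z\cap\Zar(V)$ is a nonempty quasicompact chain, so it has a smallest member $V'$ and equals $\Zar(V')$. By (2.3), the ring homomorphism
$$V^\dagger/\varpi V^\dagger\to V'^\dagger/\varpi V'^\dagger$$
is an isomorphism.

Suppose $V'\neq V$, and choose $x\in\M_V$ that is a unit in $V'$. Then $x$ and $\varpi$ generate the unit ideal of $V^\dagger$. On the other hand, since $V$ dominates $C$, the prime ideal $\M_V[\Lambda]$ of $V[\Lambda]$ is disjoint from $S$. Some prime ideal of $V^\dagger$ therefore lies over it. This prime contains $x$ and $\pi$, and so also $\varpi$. This contradiction shows that $V=V'\in Z$. \qed

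\section{Acyclic sets}

\emph{In this section $C$ has residue characteristic $p>0$.} We first transfer (2.5) to spaces of valuation rings.

\begin{lemma}\label{vanishing}
For every projective model $X$ as in \textup{(2.4)} and every $i\geq1$, the group $H^i(X,\OO_X^\dagger)$ is negligible. Consequently $\Zar(A)$ is acyclic for every subring $A$ of $F$.
\end{lemma}

\begin{proof}
The sheaf $\OO_X^\dagger$ is the directed union of its quasicoherent subalgebras that are finite over $\OO_X\otimes_CC(\Lambda_0)$ for some finite subset $\Lambda_0$ of $\Lambda$. Their spectra $X_\alpha$ are integral schemes, affine over $X$, so
$$H^i(X,\OO_X^\dagger)=\varinjlim H^i(X_\alpha,\OO_{X_\alpha}).$$
Each $X_\alpha$ is proper over a Noetherian ring $A_0\otimes_CC(\Lambda_0)$. Every finite surjective morphism $X'\to X_\alpha$ is dominated by another member of the system: take a reduced irreducible component of $X'$ that dominates $X_\alpha$, and embed its function field in $\Omega$.

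If $C$ is a field, the limit is zero for $i\geq1$ by (2.5)(a). If $C=\mathbb Z_{(p)}$, then (2.5)(b) shows that $H^i(X,\OO_X^\dagger/p)=0$ for $i\geq1$ and that $H^0(X,\OO_X^\dagger)\to H^0(X,\OO_X^\dagger/p)$ is surjective. The long exact sequence for multiplication by $p$ then gives the first assertion. The second follows from \eqref{limit}, or directly from continuity.
\end{proof}

We can now prove Theorem~\ref{criterion}. The proof works for every $C$ allowed in this section. In particular, acyclicity does not depend on the choice of $C$ or of $\Lambda$.

\medskip

\noindent\emph{Proof of Theorem~\ref{criterion}.}
Put $Y=\Zar(A(Z))$. Then $Z\subseteq Y$ and $A(Y)=A(Z)$. By \eqref{H0}, the restriction $H^0(Y,\OO^\dagger)\to H^0(Z,\OO^\dagger)$ is bijective. By Lemma~\ref{vanishing}, $Y$ is acyclic. The exact sequence in (2.3) therefore shows that $Z$ is acyclic if and only if $(Y,Z)$ is negligible.

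The members of $Y$ that dominate $C$ are those of residue characteristic $p$, and they form a closed subset $Y_0$ of $Y$. If $(Y,Z)$ is negligible, then $Y_0\subseteq Z$ by Theorem~\ref{detect}. Conversely, suppose $Y_0\subseteq Z$. The stalks of $\overline{\OO^\dagger}$ vanish on $Y\setminus Y_0$. So its cohomology on $Y$ and its cohomology on $Z$ both equal its cohomology on $Y_0$, and $(Y,Z)$ is negligible. \qed

\medskip

For an intersection of two rings, the criterion can be stated without cohomology.

\begin{corollary}\label{two rings}
Let $A$ and $B$ be integrally closed in a field $F$ of characteristic $p$. Then $\Zar(A\cap B)=\Zar(A)\cup\Zar(B)$ if and only if $A^\dagger+B^\dagger=A[B]^\dagger$.
\end{corollary}

\begin{proof}
Let $Z=\Zar(A)\cup\Zar(B)$, so that $A(Z)=A\cap B$. By continuity, the Mayer--Vietoris sequence holds for inverse closed sets. The sets $\Zar(A)$ and $\Zar(B)$ and their intersection $\Zar(A[B])$ are acyclic by Lemma~\ref{vanishing}. Together with \eqref{H0}, this gives
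$$H^1(Z,\OO^\dagger)=A[B]^\dagger/(A^\dagger+B^\dagger),\qquad H^i(Z,\OO^\dagger)=0\quad(i\geq2).$$
Now apply Theorem~\ref{criterion}.
\end{proof}

Over a large ground field the indeterminates $\Lambda$ can be found among the constants. This leads to Theorem~\ref{varieties}. A variety here is an integral separated scheme of finite type over a field.

\medskip

\noindent\emph{Proof of Theorem~\ref{varieties}.}
If $U$ is proper over an affine variety, then so is every finite cover of $U$, and the vanishing follows from (2.5)(a).

For the converse, write $U=U_0\otimes_{k_0}k$, where $k_0$ is the algebraic closure of a finitely generated subfield of $k$ and $U_0$ is a normal variety over $k_0$. Take $C=k_0$ and $F=k_0(U_0)$, and let $\Lambda$ be a transcendence basis of $k$ over $k_0$. Then $\Lambda$ is infinite, and $\Omega$ is an algebraic closure of $k(U)$. For an affine open subset $\Spec R$ of $U_0$, we have $R^\dagger=(R\otimes_{k_0}k)^+$.

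Let $Z$ be the set of members of $\Zar(k_0)$ that have a center on $U_0$. A finite affine open cover of $U_0$ gives an open cover of $Z$. Since $U_0$ is separated, the members of this cover and their intersections are the sets $\Zar(R)$, where $\Spec R$ is the corresponding open subset of $U_0$. Each of them is acyclic and has $R^\dagger$ as its ring of sections. So the same \v Cech complex computes $H^i(Z,\OO^\dagger)$ and $H^i(U^+,\OO_{U^+})$. Thus $Z$ is acyclic, and Theorem~\ref{criterion} gives $Z=\Zar(A)$. Here $A=A(Z)=\Gamma(U_0,\OO_{U_0})$, by normality.

As $Z$ is quasicompact and open, its complement in $\Zar(k_0)$ is compact in the patch topology. The complement is covered by the patch open sets $\{V:a\notin V\}$, for $a\in A$. Hence $Z=\Zar(A_0)$ for a finitely generated $k_0$-subalgebra $A_0$ of $A$. By the valuative criterion \cite[II, 7.3.10]{EGA}, the morphism $U_0\to\Spec A_0$ is proper. Extending scalars to $k$ finishes the proof. \qed

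\section{Local intersections}

\emph{In this section $(D,\m)$ is a local subring of $F$ whose residue field $k$ has characteristic $p$, and $C$ is $\mathbb F_p$ or $\mathbb Z_{(p)}$.} A nonempty closed subset $Z$ of $\Val(D)$ is closed in $\Zar(D)$. It is therefore quasicompact, and $Z^\uparrow$ is inverse closed.

\begin{theorem}\label{closed sets}
Let $Z$ be a nonempty closed subset of $\Val(D)$, let $A=A(Z)$, and let $Z'$ be the set of members of $\Zar(A)$ that are centered on maximal ideals of $A$. Then $Z\subseteq Z'$, with equality if and only if $Z$ is acyclic.
\end{theorem}

\begin{proof}
Let $V\in Z$. The preimage in $V$ of a valuation ring of $V/\M_V$ containing $k$ lies in the closure of $\{V\}$ in $\Val(D)$. It therefore belongs to $Z$ and contains $A$. It follows that the image of $A$ in $V/\M_V$ is algebraic over $k$, and hence is a field. Thus $Z\subseteq Z'$. The elements of $1+\m A$ are units in every member of $Z$, and so in $A$. Hence every maximal ideal of $A$ contains $\m$, and $Z'\subseteq\Val(D)$.

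Every $W\in\Zar(A)$ contains a member of $Z'$, namely the preimage of a valuation ring of $W/\M_W$ centered on a maximal ideal of the image of $A$. So if $Z=Z'$, then $Z^\uparrow=\Zar(A)$, which is acyclic by Lemma~\ref{vanishing}.

Conversely, suppose $Z$ is acyclic. Then $Z'\subseteq Z^\uparrow$ by Theorem~\ref{criterion}. Let $W\in Z'$ have center $M$ on $A$. A member of $Z$ contained in $W$ has the same center, so $A/M$ is algebraic over $k$ by the first paragraph. Since $Z$ is closed, it suffices to find, for any $x_1,\dots,x_n\in W$, a member of $Z$ containing these elements.

The image of $A[x_1,\dots,x_n]$ in $W/\M_W$ is a finitely generated algebra over $A/M$. By Hilbert's Nullstellensatz and the extension theorem for places, it is contained in a valuation ring of $W/\M_W$ whose residue field is algebraic over $k$. Let $V$ be the preimage of this ring in $W$. Then $x_1,\dots,x_n\in V$ and $V\in Z'$, so $V$ contains some $V_1\in Z$. Now $V_1/\M_V$ is a valuation ring of $V/\M_V$ containing $k$, and $V/\M_V$ is algebraic over $k$. Therefore $V=V_1\in Z$.
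\end{proof}

\noindent\emph{Proof of Theorem~\ref{nss}.}
Let $Z$ be closed, connected and acyclic. By (2.6), $A(Z)$ is a local ring of the stated kind, and $Z=\Val(A(Z))$ by Theorem~\ref{closed sets}. Conversely, let $A$ be a ring of the stated kind. By (2.6), $\Val(A)$ is closed and connected and has intersection $A$. It is acyclic by Theorem~\ref{closed sets}. \qed

\medskip

The same argument gives a counterpart of \cite[Theorem 4.2]{HLOT2}.

\begin{corollary}\label{connected}
A nonempty closed acyclic subset $Z$ of $\Val(D)$ is connected if and only if $A(Z)$ is local.
\end{corollary}

\begin{proof}
If $A(Z)$ is local, then $Z=\Val(A(Z))$ by Theorem~\ref{closed sets}. This space is connected by (2.6), applied with $A(Z)$ in place of $D$. The converse is part of (2.6).
\end{proof}

We next bound the degrees in which acyclicity can fail. This requires curves on a projective model that meet the closed fiber in a single prescribed point. For a two-dimensional regular local ring, such curves are provided by \cite[Theorem 3.1]{HLOT2}.

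\begin{lemma}\label{curves}
Suppose $D$ is excellent of dimension $d\geq2$, has quotient field $F$, and is regular or Henselian. Let $x$ be a closed point of a projective model $X$ over $D$. Then there is a one-dimensional irreducible closed subset of $X$ that meets the closed fiber exactly in $x$.
\end{lemma}

\begin{proof}
We may assume that $X$ is defined by $a_1,\dots,a_n\in\m$ and that $x$ lies in the chart $\Spec D[a_2/a_1,\dots,a_n/a_1]$. Choose a prime ideal $I$ of $\OO_{X,x}$ with $a_1\notin I$ and $\dim\OO_{X,x}/I=1$, and let $\Gamma_0$ be the corresponding integral closed subscheme of $X$. It is not contained in the closed fiber. By the dimension formula it has dimension one, so it is finite over $D$. If $D$ is Henselian, then $\Gamma_0$ is local, and we are done.

Suppose $D$ is regular. The normalization of $\Gamma_0$ is finite over $D$. Embed it in $\mathbb A^N_D\subseteq\mathbb P^N_D$, and let $z$ be a point of it above $x$. Its local ring $R$ at $z$ is a DVR, say with valuation $v$. The local ring $(Q,\mathfrak n)$ of $\mathbb P^N_D$ at $z$ is regular of dimension $d+N$. So $R=Q/(f_1,\dots,f_r)$, where the $f_j$ are part of a regular system of parameters and $r=d+N-1\geq N+1$. Fix $s>v(a_1)\geq1$.

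Choose forms $g_1,\dots,g_r$ of large degree successively, subject to two conditions. First, $g_j\equiv f_j\pmod{\mathfrak n^s}$ after dehomogenization. Second, consider the common zero set of $g_1,\dots,g_{j-1}$ in $\mathbb P^N_k$. On each of its irreducible components other than $\{z\}$, pick a closed point different from $z$, and require $g_j$ not to vanish there. Such forms exist because the conditions concern only a closed subscheme of finite length. As $r\geq N+1$, the only common zero of the $g_j$ in $\mathbb P^N_k$ is $z$. Their zero scheme in $\mathbb P^N_D$ is therefore finite over $D$ and local. It is the spectrum of $R'=Q/(g_1,\dots,g_r)$, which is a DVR with $R'/\mathfrak n^sR'=R/\mathfrak n^sR$.

Since $s>v(a_1)$, the element $a_1$ has the same value in $R'$ as in $R$. For the same reason, the quotients $a_j/a_1$ lie in $R'$ and have the same residues as in $R$. Thus $\Spec R'$ maps to $X$, and its closed point maps to $x$. The image is closed because $R'$ is finite over $D$. The generic point maps outside the closed fiber because $a_1\neq0$ in $R'$.
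\end{proof}

\begin{theorem}\label{degrees}
Let $D$ be as in Lemma~\ref{curves}, and let $Z$ be a nonempty closed subset of $\Val(D)$. Then $H^i(Z^\uparrow,\OO^\dagger)=0$ for all $i\geq d-1$.
\end{theorem}

\begin{proof}
We use \eqref{limit} with the normal projective models over $D$, which are cofinal. Let $X$ be such a model, put $\FF=\OO_X^\dagger$, and let $i\geq d-1$.

Over a nonmaximal prime ideal of $D$, the fiber of $X$ has dimension at most $d-2$. Hence $H^i(X,\FF)$ is supported at $\m$, and each of its elements is killed by a power of $p$. This group is also negligible by Lemma~\ref{vanishing}, so it is zero. Let $U$ be an open set containing the image of $Z$, and let $E=X\setminus U$. Then $H^i(U,\FF)$ embeds in $H^{i+1}_E(X,\FF)$, which is zero for $i\geq d$ since $\dim X\leq d$.

It remains to show that each $\theta\in H^d_E(X,\FF)$ becomes zero when $E$ is enlarged to a closed set that still avoids the image of $Z$. We have $H^d_x(\FF_x)=0$ whenever $\dim\OO_{X,x}<d$. The filtration by codimension of support therefore shows that $\theta$ is a finite sum of classes coming from groups $H^d_x(\FF_x)$ at closed points $x\in E$.

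For each of these points, let $\Gamma$ be a curve given by Lemma~\ref{curves}. The image of $Z$ lies in the closed fiber and does not contain $x$, so $\Gamma$ avoids it. Every neighborhood of $x$ contains $\Gamma$. Hence $H^d_\Gamma(X,\FF)=H^d_I(\FF_x)$, where $I$ is the ideal of $\Gamma$ in $\OO_{X,x}$. The completion of the excellent normal ring $\OO_{X,x}$ is a domain, and $\dim\OO_{X,x}/I>0$. So this group vanishes by the Hartshorne--Lichtenbaum theorem \cite[Theorem 8.2.1]{BS}. Adding these finitely many curves to $E$ kills $\theta$.
\end{proof}

For $d=2$ every nonempty closed set is thus acyclic, and Theorem~\ref{nss} recovers Theorem~\ref{old} for excellent rings of positive residue characteristic. For $d=3$ the whole obstruction is the single group $H^1(Z^\uparrow,\OO^\dagger)$. The following example, built on the one at the end of \cite[Section 3]{HLOT2}, shows that this obstruction occurs.

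\begin{example}\label{line}
Let $D$ be an excellent regular local ring of dimension three with quotient field $F$. Let $X$ be the blowup of $\m$, let $L$ be a line in the closed fiber $\mathbb P^2_k$, and let $Z$ be the set of valuation rings centered on $L$. Then $Z$ is closed. It is connected because $Z\to L$ is a closed surjection whose fibers are connected by (2.6).

An element of $F\setminus D$ has a pole along some height one prime of $D$. The strict transform of this divisor meets $\mathbb P^2_k$ in a curve, and this curve meets $L$. Hence $A(Z)=\bigcap_{x\in L}\OO_{X,x}=D$, although $Z\neq\Val(D)$. By Theorems~\ref{closed sets} and~\ref{degrees}, the group $H^1(Z^\uparrow,\OO^\dagger)$ is not negligible.

Now add to $Z$ the valuation rings centered at one closed point outside $L$. The result is a closed disconnected set whose intersection is again $D$. So acyclicity cannot be omitted from Corollary~\ref{connected}, and sets of the kind sought in \cite[Question 5.1]{HLOT2} exist.
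\end{example}

\section{Questions}

The indeterminates $\Lambda$ enter the proof of Lemma~\ref{summand} in an essential way: each application of the lemma uses up one of them. Theorem~\ref{varieties} avoids them only because its ground field is large.

\begin{question}
Does Theorem~\ref{varieties} hold over $\overline{\mathbb F}_p$? More generally, does Theorem~\ref{criterion} hold for finitely generated fields $F$ with $V^+$ in place of $V^\dagger$?
\end{question}

If $C$ is a field of characteristic zero, the trace prevents finite covers of normal varieties from killing cohomology. Even for $F=C(x)$, the group $H^1(\Zar(C),\OO^\dagger)$ is then nonzero. Theorem~\ref{detect} still shows that an inverse closed set $Z$ equals $\Zar(A(Z))$ if and only if the restriction maps
$$H^i(\Zar(A(Z)),\OO^\dagger)\to H^i(Z,\OO^\dagger)$$
are all bijective. In characteristic $p$, Theorem~\ref{criterion} says that surjectivity is enough.

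\begin{question}
Is surjectivity also enough when $C$ is a field of characteristic zero?
\end{question}

\end{document}
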